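\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\inn}{in}
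\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Cobordant blow-ups and strong resolution]{Cobordant blow-ups of regular schemes and strong resolution of nondegenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend W\l odarczyk's resolution by a cobordant blow-up of a locally monomial center to all regular noetherian schemes, including those of mixed characteristic, and we turn its output into a projective embedded resolution.

Such a blow-up usually modifies regular points. We show that this can be avoided for every Newton nondegenerate hypersurface: in any dimension and characteristic, it is resolved by blowing up regular centers contained in the singular locus. The singularities need not be isolated. For nondegenerate complete intersections with a common Newton polyhedron, we obtain a resolution by regular centers lying over the smallest union of coordinate strata that contains the singular locus.
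\end{abstract}

\maketitle

\section{Introduction}

The resolution of a singularity by means of its Newton polyhedron goes back to Khovanskii and Varchenko \cite{Kho}, \cite{Var}. If the initial forms of the equations define smooth subvarieties of the torus, then one toric modification suffices. The method does not depend on the characteristic. It was carried over to arithmetic schemes through Kato's toric singularities \cite{Kato}, and it underlies Dokchitser's construction of regular models of curves \cite{Dok}.

Following the weighted resolution of \cite{ATW} and \cite{McQ}, Abramovich and Quek recast the method as a single multi-weighted blow-up \cite[Theorem 5.1.2]{AQ}. W\l odarczyk \cite{W23} then associated with a locally monomial ideal $\cJ$ on a regular scheme $X$ over a field its \emph{cobordant blow-up} $B_+\to X$. This is an open part of the spectrum $B$ of the Cox ring of the normalized blow-up of $\cJ$. His main resolution theorem \cite[Theorem 4.4.5]{W23} concerns an integral subscheme $Y$ with $\cI_Y\subset\cJ$ and $\Sing(Y)\subset V(\cJ)$. It says that the strict transform of $Y$ on $B_+$ is regular, provided that the weighted normal cones of $Y$ are regular off the irrelevant locus. For smooth varieties he deduces a non-embedded resolution of $Y$ \cite[Theorem 4.4.6]{W23}.

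Two restrictions remain. The first is the ground field, which is needed for the toric charts to be flat. In mixed characteristic, cobordant blow-ups have been used for weighted centers \cite{W22} and for curves on surfaces \cite{AQS}. The second is that all of $V(\cJ)$ is modified, and this set is usually larger than $\Sing(Y)$. For example, the monomials of
\[
f=y(x_1^2-x_2^3)+z^2
\]
vanish on the plane $y=z=0$, whereas the singular points of $V(f)$ in this plane form a cuspidal curve. Thus the Newton method does not give a \emph{strong} resolution, that is, one which is an isomorphism over the regular locus. For isolated nondegenerate surface singularities in $\mathbb C^3$, the superfluous divisors were recently removed by Eyral, Oka and Turhan \cite{EOT} through a change of the fan. In the example above no fan can do this.

In this paper we first remove the ground field. On any regular noetherian scheme, a locally monomial center has a regular Cox space $B$, and this property characterizes such centers locally, up to integral closure (Propositions \ref{local} and \ref{converse}). The condition on the weighted normal cones is necessary and sufficient for the strict transform to be regular and transversal to the exceptional divisor. Moreover, one projective morphism from a regular scheme, constructed from $\cJ$ alone, is an \emph{embedded} resolution of every subscheme satisfying this condition (Theorem \ref{cobordant}). We need neither the integrality of $Y$ nor the inclusion $\cI_Y\subset\cJ$.

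Our main result, Theorem \ref{strong}, removes the second restriction under the hypothesis of \cite[Theorem 5.1.2]{AQ} and \cite[Corollary 4.6.1]{W23}:

\smallskip
\emph{A Newton nondegenerate hypersurface in any regular noetherian scheme is resolved by a finite sequence of blow-ups of regular centers contained in the singular loci of its strict transforms. Further blow-ups of regular centers in the exceptional divisor make the total transform a simple normal crossing divisor.}
\smallskip

The same theorem treats nondegenerate complete intersections of any codimension with a common Newton polyhedron. There the resolution is strong whenever $\Sing(Y)$ is a union of coordinate strata, for instance the origin.

The idea is as follows. A hypersurface can be regular at a point of $V(\cJ)$ only if some coordinates $y_k$ belong to $\cJ$. Write $f=\sum y_kg_k+f''$, where $f''$ lies in the ideal generated by the remaining monomials. At a singular point, nondegeneracy forces the coefficients $g_k$ to be further coordinates. We adjoin them to the combinatorial centers. The resulting blow-ups are not toric, but they preserve nondegeneracy with respect to a new monomial ideal. We then argue by induction on the number of the $y_k$.

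The closest earlier result of this strength is the desingularization of toric and binomial varieties over perfect fields by Bierstone and Milman \cite{BM}, from which we take the idea of steering the process by a marked monomial ideal. For general excellent schemes, resolution by regular centers is known in dimension two \cite{CJS}, and non-embedded resolution in dimension three \cite{CP}. General existence theorems over perfect fields of positive characteristic have been announced very recently; see \cite{PS} and the references there. They do not concern mixed characteristic, and we do not use them.

Our centers need not be equimultiple. Adding this requirement would imply resolution of all affine integral schemes of finite type over $\ZZ$ (Proposition \ref{equimultiple}). We do not prove the strong form under the weaker hypothesis of Theorem \ref{cobordant}, nor in higher codimension when $\Sing(Y)$ is not a union of strata.

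\subsection{Preliminaries}

\subsubsection{Parameters}
All schemes are noetherian, except possibly the Cox spaces of non-monomial centers. Elements of a regular local ring are called \emph{parameters} if they form part of a regular system of parameters. This property is preserved and reflected by smooth morphisms.

A divisor $\Delta=\sum\Delta_i$ on a regular scheme is \emph{SNC} if at each point the equations of the $\Delta_i$ passing through it are parameters. The $\Delta_i$ may be empty or disconnected. A closed subscheme is \emph{transversal} to $\Delta$ if at each of its points its ideal has generators which, together with these equations, are parameters. Such a subscheme is regular and has no component in $\Delta$.

\subsubsection{Weighted filtrations}\label{weighted}
Let $x_1,\dots,x_r$ be a regular sequence in a ring $R$, with positive rational weights $w_i$. The monomials of weight at least $a$ generate an ideal $M_a$. We use the standard fact that the graded ring of this filtration is
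\[
\gr_w(R)=(R/(x))[X_1,\dots,X_r],
\]
where $X_i$ has weight $w_i$.

\subsubsection{Cox spaces}
Let $X$ be regular and connected, and let $\cJ$ be an ideal with $\codim V(\cJ)\geq2$. Let $\nu_1,\dots,\nu_k$ be the valuations of the exceptional divisors of its normalized blow-up. Put $m_j=\nu_j(\cJ)$ and
\[
\cJ^\alpha=\{g\in\cO_X\mid \nu_j(g)\geq\alpha_j\text{ for all }j\},\qquad\alpha\in\ZZ^k,
\]
where on an open set we use only the valuations whose centers meet it. Then $\cJ^m$ is the integral closure of $\cJ$. As in \cite[Proposition 1.2.2 and Lemma 1.4.4]{W23}, set
\[
B=\Spec_X\Big(\bigoplus_{\alpha\in\ZZ^k}\cJ^\alpha t^\alpha\Big),\qquad B_+=B\smallsetminus V(\cJ t^m).
\]
The torus $T=\Spec\ZZ[\ZZ^k]$ acts on both. We write $s_j=t_j^{-1}$, $D_j=V(s_j)$ and $D=\sum D_j$, so that $B\smallsetminus D=X\times T$. The \emph{strict transform} of $Y=V(\cI)$ is the schematic closure of $Y\times T$. Its ideal is $\bigoplus(\cI\cap\cJ^\alpha)t^\alpha$.

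\section{Cobordization of locally monomial centers on regular schemes}

\subsection{Local description of the Cox space}

\subsubsection{Charts}
The ideal $\cJ$ is \emph{locally monomial} if $X$ is covered by \emph{charts} $U=\Spec R$ on which $\cJ$ is generated by monomials in the equations $x_1,\dots,x_n$ of an SNC divisor. After shrinking, we assume that all the intersections of the $V(x_i)$ are nonempty and irreducible. Write the Newton polyhedron of these monomials irredundantly as
\[
P=\{a\in\RR^n_{\geq0}\mid\langle v_j,a\rangle\geq m_j,\ j=1,\dots,k\},
\]
with $v_j\in\ZZ^n_{\geq 0}$ primitive and $m_j>0$. Over a field, the following is \cite[Theorem 3.4.3]{W23}.

\begin{proposition}\label{local}
The $v_j$ correspond to the exceptional valuations whose centers meet $U$. Up to a torus factor coming from the other valuations,
\begin{equation}\label{model}
B_U=\Spec R[s_1,\dots,s_k,x'_1,\dots,x'_n]\Big/\Big(x_i-x'_i\prod_js_j^{v_{ji}}\Big)_{i}.
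\end{equation}
This scheme is regular, and the $s_j$ and $x'_i$ define an SNC divisor on it. The good quotient $B_+\git T$ is the normalized blow-up of $\cJ$, and it is projective over $X$.
\end{proposition}

\begin{proof}
Let $B^0$ be the right side of \eqref{model}, and let $b\in B^0$. Set to zero those $s_j$ and $x'_i$ which vanish at $b$. The $i$-th equation then either becomes $x_i=0$ or can be solved for $x'_i$. Hence the $n$ equations and these variables are parameters of $R[s,x']$ at $b$. This proves the regularity and the SNC property. In particular $U\times T$ is dense in $B^0$.

The dense open part of $D_j$ where no other $s_l$ vanishes is the product of $V(x_i\mid v_{ji}>0)$, an affine space and a torus. So $D_j$ is irreducible, and it defines a valuation $\nu_j$ with $\nu_j(x_i)=v_{ji}$. Since $B^0$ is normal, its functions of degree $\alpha$ are the $gt^\alpha$ with $g\in R$ and $\nu_j(g)\geq\alpha_j$ for all $j$.

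It remains to identify the $\nu_j$. We have $B^0=U\times_{\AA^n_\ZZ}\AA^{n+k}_\ZZ$. Taking the part of degree zero commutes with any base change. Hence $B^0_+\git T=U\times_{\AA^n_\ZZ}X_P$, where $X_P$ is the toric scheme of $P$. This quotient is normal and integral, and it is finite and birational over the blow-up of $\cJ$. So it is the normalized blow-up. Its exceptional Cartier divisor is supported on the images of the $D_j$. None of these images contains another, because the generic point of $D_j$ maps into the open orbit of the $j$-th toric divisor. Thus they are the exceptional prime divisors. Since $v_j$ is primitive, their valuations are the $\nu_j$.
\end{proof}

For $b\in B_U$ put $S=\{i\mid x'_i(b)=0\}$ and $\omega=\{j\mid s_j(b)=0\}$. Every nonempty face of $P$ has a vertex, so $b$ lies in $B_+$ exactly when
\begin{equation}\label{face}
\{a\in P\mid a_i=0\text{ for }i\in S,\ \langle v_j,a\rangle=m_j\text{ for }j\in\omega\}\neq\emptyset.
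\end{equation}

\subsubsection{Centers with regular Cox space}
Regularity of a relative Cox ring was used to recognize toric singularities in characteristic zero in \cite{MS}. Over a regular base there is a direct argument.

\begin{proposition}\label{converse}
Let $\cJ$ be any ideal with $\codim V(\cJ)\geq2$ such that $B$ is noetherian and regular. Then at each $p\in X$ the integral closure of $\cJ$ is generated by monomials in a regular system of parameters.
\end{proposition}

\begin{proof}
Let $(R,\m,\kappa)$ be the local ring at $p$. Discard the valuations whose centers miss $p$, and let $A=\bigoplus\cJ_p^\alpha t^\alpha$. If $\alpha$ has a positive entry, then $\cJ^\alpha_p\subset\m$. It follows that $\n=\m\oplus\bigoplus_{\alpha\neq0}A_\alpha$ is the unique maximal homogeneous ideal, and that $s_j\notin\n^2$. The $s_j$ have distinct degrees, so we can complete them by homogeneous elements $x'_i=x_it^{\alpha_i}$, $i=1,\dots,n$, to a regular system of parameters at $\n$.

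The $\n$-adic graded ring of $A/(x')$ is $\kappa[s]$, whose part of degree zero is $\kappa$. Hence $A/(x')=\kappa[s]$. Inverting the $s_j$ shows that $(x_1,\dots,x_n)=\m$ and that this ideal has height $n$. By Krull's intersection theorem, the $\n$-adic filtration of the finite-dimensional space $A_\alpha/\m A_\alpha$ reaches zero. By Nakayama's lemma, $A_\alpha$ is therefore generated over $R$ by monomials in $s$ and $x'$. Take $\alpha=m$.
\end{proof}

\subsection{Geometric quotients}

\subsubsection{Stabilizers}\label{stab}
Let a split torus with character lattice $\Lambda$ act on $W$, with a good quotient $W\to V$ of finite type. For $v\in V$ consider the graded ring $O=\cO_W\otimes_{\cO_V}\cO_{V,v}$. Its homogeneous non-units span the unique maximal homogeneous ideal $\n$. The degrees of its homogeneous units form a subgroup $H_v\subset\Lambda$, and $O/\n\simeq\kappa(v)[H_v]$.

The group $H_v$ is generated by the degrees of those homogeneous algebra generators which are units. So only finitely many groups occur. If $H_v$ has finite index, then the fiber over $v$ is supported on $V(\n)$. If $H_v=\Lambda$ for all $v$, then $W\to V$ is a Zariski locally trivial torsor.

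\begin{lemma}\label{stable}
For $\cJ$ locally monomial, there is a $T$-stable open set $B^s\subset B_+$ with the following properties. It has a good quotient which is projective over $X$ and an isomorphism over $X\smallsetminus V(\cJ)$, and all its groups $H_v$ have finite index.
\end{lemma}

\begin{proof}
Fix finitely many charts covering $X$. Replace $m$ by $m+\varepsilon$, with $\varepsilon\in\QQ^k$, to obtain polyhedra $P_\varepsilon$. For given $(S,\omega)$, the $\varepsilon$ for which \eqref{face} holds form a closed set. This set lies in a hyperplane if the vectors $e_i$, $i\in S$, and $v_j$, $j\in\omega$, are linearly dependent. Choose $\varepsilon$ small and general. Then no facet disappears, and \eqref{face} for $P_\varepsilon$ implies both \eqref{face} for $P$ and the independence of these vectors.

For $N$ sufficiently divisible, $\cJ^{N(m+\varepsilon)}$ is locally monomial with polyhedra $NP_\varepsilon$. By Proposition \ref{local} it has the same Cox space $B$. Let $B^s$ be its cobordant blow-up. The independence means that the degrees of the nonvanishing $s_j$ and $x'_i$ span a subgroup of finite index.
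\end{proof}

\subsubsection{Elimination of stabilizers}
The next proposition is a form of destackification; compare \cite{Bergh} and \cite{AT}. We give a proof that needs no base scheme. It is a coordinate-free version of the star subdivision of a simplicial cone at a lattice point of its fundamental parallelepiped.

\begin{proposition}\label{eliminate}
In the setting of \ref{stab}, assume that $W$ is regular and that all $H_v$ have finite index. Let $D$ be an SNC divisor defined by homogeneous functions $s_j$ whose degrees generate $\Lambda$, and let $Z\subset V$ be its image.

Then there is a projective morphism $\widetilde V\to V$, which is an isomorphism over $V\smallsetminus Z$, such that $\widetilde V$ is regular and the preimage of $Z$ is an SNC divisor $E$. If a torus-stable closed subscheme $Y'\subset W$ is transversal to $D$, then the strict transform of its quotient is transversal to $E$.
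\end{proposition}

\begin{proof}
If all $H_v=\Lambda$, take $\widetilde V=V$. Otherwise choose a group $H$ of maximal index among the $H_v$, and a nonzero homomorphism $\varphi:\Lambda\to\QQ/\ZZ$ vanishing on $H$. For homogeneous $h$, let $\langle h\rangle\in[0,1)$ represent $\varphi(\deg h)$, and put $h'=ht^{\langle h\rangle}$ with a new variable $t$. Let $\cC$ be the $\cO_V$-algebra generated by $s=t^{-1}$ and all the $h'$. It is of finite type, as it suffices to let $h$ run over algebra generators. It is graded by the lattice
\[
\Lambda'=\{(\chi,a)\in\Lambda\times\QQ\mid a\equiv\varphi(\chi)\bmod\ZZ\},
\]
which is generated by the degrees of $s$ and the $s'_j$.

Let $W'\subset\Spec_V\cC$ be the open set where some section of degree $(0,a)$ with $a>0$ does not vanish. Its good quotient $V'=\Proj_V\bigoplus_{a\geq0}\cC_{(0,a)}$ is projective over $V$. Let $D'$ be defined by $s$ and the $s'_j$. A lift of $\varphi$ to $\QQ$ identifies $\Spec_V\cC[s^{-1}]$ with $W\times G_m$. We study $W'$ over a point $v\in V$.

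Suppose that $\varphi(H_v)\neq0$, which is the case for $v\notin Z$. There is a homogeneous unit $u$ with $\langle u\rangle>0$, and $u'(u^{-1})'=t$. So near $v$ we have $W'=W\times G_m$ and $V'=V$. The new group is the preimage of $H_v$ in $\Lambda'$, which has the same index.

Suppose that $\varphi(H_v)=0$. All graded modules over $O/\n$ are free, so $\n$ is generated by a homogeneous regular sequence $y_1,\dots,y_e$. We may include in it the $s_j$ lying in $\n$ and, if $Y'$ meets the fiber, generators of the ideal of $Y'$. Put $w_i=\langle y_i\rangle$. Let $M_a$ be the weighted filtration defined by the $y_i$ with $w_i>0$, and let $\bar O$ be the quotient of $O$ by these elements.

The $\n$-adic graded ring of $\bar O$ has all its degrees in $\ker\varphi$, and hence so does $\bar O$. By \ref{weighted}, the part of degree $\chi$ of $\gr_w(O)$ lives only in weights $a\equiv\varphi(\chi)$. Thus $h\in M_{\langle h\rangle}$ for every homogeneous $h$, and
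\[
\cC_{(\chi,a)}=(M_a)_\chi\,t^a,\qquad \cC/(s)=\gr_w(O)=\bar O[y'_i\mid w_i>0].
\]
Therefore $W'$ is regular at the points of $V(s)$ over $v$, and those of $s,y'_1,\dots,y'_e$ which vanish at such a point are parameters. So $D'$ is SNC and the closure of $Y'\times G_m$ is transversal to it.

At each point of $W'$ over $v$, some $y'_i$ with $w_i>0$ is nonzero. The new group thus contains $H_v\times0$ and $(\deg y_i,w_i)$. As $\Lambda'$ has the same covolume as $\Lambda\times\ZZ$, its index is at most $w_i[\Lambda:H_v]<[\Lambda:H_v]$.

Hence $(W',D')$ satisfies the hypotheses, and the image of $D'$ is the preimage of $Z$. Either the maximal index or the number of groups attaining it has dropped. We conclude by induction.
\end{proof}

\section{Cobordant resolution of singularities}

\subsection{Resolution by a locally monomial center}

\subsubsection{Weighted normal cones}
Let $\omega$ be a nonempty set of exceptional valuations. Define $\cJ^\alpha_\omega$ using only the valuations in $\omega$, and put $\cJ_\omega^{>\alpha}=\sum_{j\in\omega}\cJ_\omega^{\alpha+e_j}$. Following \cite[Section 4.2]{W23}, the \emph{weighted normal bundle} is
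\[
N_\omega=\Spec_X\bigoplus_\alpha\cJ_\omega^\alpha/\cJ_\omega^{>\alpha}.
\]
The ideal $\inn_\omega(\cI)$ is spanned by the images of the $\cI\cap\cJ_\omega^\alpha$, and $\inn^\circ_\omega(\cJ)$ is generated by the image of $\cJ$ in degree $(m_j)_{j\in\omega}$.

\begin{theorem}\label{cobordant}
Let $X$ be a regular noetherian scheme, and let $\cJ$ be a locally monomial ideal with $\codim V(\cJ)\geq2$. For a closed subscheme $Y$ of pure codimension $d$, the following are equivalent.
\begin{enumerate}
\item The scheme $Y\smallsetminus V(\cJ)$ is regular, and for every $\omega$ the subscheme $V(\inn_\omega\cI_Y)\subset N_\omega$ is regular of codimension $d$ at its points outside $V(\inn_\omega^\circ\cJ)$.
\item The strict transform $Y'\subset B_+$ is regular and transversal to $D$.
\end{enumerate}
There is a projective morphism $\widetilde X\to X$, independent of $Y$, with the following properties. The scheme $\widetilde X$ is regular, the morphism is an isomorphism over $X\smallsetminus V(\cJ)$, and the preimage of $V(\cJ)$ is an SNC divisor $E$. The strict transform of every $Y$ satisfying {\rm(1)} is regular and transversal to $E$.
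\end{theorem}

\begin{proof}
We have $B_+\smallsetminus D=(X\smallsetminus V(\cJ))\times T$. Let $D^\circ_\omega\subset B$ be the locus where exactly the $s_j$, $j\in\omega$, vanish. Inverting $s_l$ removes the condition on $\nu_l$ from the graded pieces of $\cO_B$. Dividing by the $s_j$, $j\in\omega$, then shows that $D_\omega^\circ$ is the product of $N_\omega$ and a torus. Under this identification, the ideals of the strict transform and of $V(\cJ t^m)$ restrict to $\inn_\omega(\cI_Y)$ and $\inn_\omega^\circ(\cJ)$. Hence (2) implies (1).

For the converse we argue as in \cite{W23}. Let $b\in Y'\cap D_\omega^\circ$. Choose $h_1,\dots,h_d\in\cI_{Y',b}$ which restrict to parameters of $D_\omega^\circ$. Together with the $s_j$, $j\in\omega$, they are parameters of $B$. The ideal $(h)$ is a prime of height $d$. It is contained in a minimal prime of $\cI_{Y',b}$, which also has height $d$. Thus $\cI_{Y',b}=(h)$.

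For the last statement, apply Proposition \ref{eliminate} to the set $B^s$ of Lemma \ref{stable}.
\end{proof}

\begin{remark}
The codimension has to be part of condition (1), and the condition on singular loci in \cite[Theorem 4.4.5]{W23} should be read in this way. Take $\cJ=(x^3,xy,y^3)$ and $Y=V(x^4+y^5)$. The two valuations give the initial ideals $(x^4)$ and $(y^5)$, whose zeros are irrelevant, and together they give the zero ideal. So no weighted normal cone has a relevant singular point. Nevertheless the strict transform $V(x'^4s_2^3+y'^5s_1^6)$ is singular on $B_+$.
\end{remark}

\section{Resolution preserving the regular locus}

\subsection{Nondegenerate subschemes}

\subsubsection{Monomial ideals}
Let $X$ be regular, with an SNC divisor $\Delta=\Delta_1+\dots+\Delta_N$. For a set of indices $C$ put $\Delta_C=\bigcap_{i\in C}\Delta_i$. Its connected components are called \emph{strata}; they are closed. Put $S(p)=\{i\mid p\in\Delta_i\}$. A nonempty finite family $A$ of vectors in $\ZZ^N_{\geq0}$ defines the \emph{monomial ideal}
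\[
\cJ=\sum_{a\in A}\cO_X\Big(-\sum_i a_i\Delta_i\Big).
\]
Writing $|a|_C=\sum_{i\in C}a_i$, we have $\ord_p\cJ=\min_{a\in A}|a|_{S(p)}$.

At a point $p$, let $R=\cO_{X,p}$, let $x_i$, $i\in S(p)$, be local equations of the $\Delta_i$, and let $\bar R=R/(x)$, with maximal ideal $\bar\m$. Give the $x_i$ positive integral weights $w_i$, and let $w(\cJ)$ be the least weight of a monomial in $\cJ_p$. For $f\in\cJ_p$, let $\inn_w(f)\in\bar R[X]$ be its class in weight $w(\cJ)$.

\begin{definition}\label{nondeg}
Let $\cI\subset\cJ$ be locally generated by $d$ elements $f_1,\dots,f_d$. The pair $(\cI,\cJ)$ is \emph{nondegenerate at $p$} if, for every $w$, the forms $\inn_w(f_1),\dots,\inn_w(f_d)$ are parameters at each of their common zeros in $\Spec\bar R[X^{\pm1}]$ lying over $\bar\m$. It is \emph{nondegenerate of codimension $d$} if this holds at all points of $X$.
\end{definition}

The condition does not depend on the chosen equations. Where $\cJ$ is the unit ideal, it says that $V(\cI)$ is of codimension $d$ and transversal to $\Delta$. If $X$ is an affine space over a regular scheme and $\cJ$ is generated by the monomials of $f$, then the $\inn_w(f)$ are the face polynomials of $f$. So Definition \ref{nondeg} contains the hypothesis of \cite[Theorem 5.1.2]{AQ} and \cite[Corollary 4.6.1]{W23}.

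After a blow-up we replace $\Delta$ by the strict transforms of the $\Delta_i$ together with the exceptional divisor $V(s)$, which receives a new index.

\begin{lemma}\label{toric}
Let $C\neq\emptyset$, and suppose that $|a|_C\geq m$ for all $a\in A$. Blow up a union of components of $\Delta_C$. Then $s^{-m}\cJ$ is monomial, each $a\in A$ acquiring the new exponent $|a|_C-m$. The pair $(\cI,\cJ)$ is nondegenerate at $p$ if and only if $(s^{-m}\cI,s^{-m}\cJ)$ is nondegenerate at all points over $p$.
\end{lemma}

\begin{proof}
We may assume that $p$ is in the center. We work on the cobordant blow-up $x_i=sx'_i$, $i\in C$, with the $x'_i$ not all zero. It is a $G_m$-torsor over the blow-up.

Let $b$ be a point over $p$, and let $w'$ be weights at $b$, extended by zero to the $x'_i$ not vanishing at $b$. Put $w_i=w'_i+w'_s$ for $i\in C$, and $w_i=w'_i$ otherwise. The ring of Definition \ref{nondeg} at $b$ is a localization of $\bar R[X^{\pm1}][S^{\pm1}]$, where $X_i=SX'_i$ for $i\in C$. In it,
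\[
\inn_{w'}(s^{-m}f)=S^{-m}\inn_w(f).
\]
This gives one implication. Conversely, every $w$ and every point of the torus over $\bar\m$ arise from some $b$ and $w'$: take $w'_s=\min_{i\in C}w_i$ and $S=1$.
\end{proof}

\subsubsection{Order reduction for monomial ideals}\label{moves}
Fix $m\geq1$. Consider a finite family $A$ of exponent vectors and a simplicial complex on the index set, initially the full simplex. An \emph{$m$-move} chooses a face $C$ with $|a|_C\geq m$ for all $a\in A$. It adds a new index $*$, sets $a_*=|a|_C-m$, and takes the stellar subdivision at $C$. The new faces are the old faces $F\not\supset C$, and the sets $F\cup\{*\}$ where $F\not\supset C$ and $F\cup C$ is an old face. If $A$ is empty we allow $C=\emptyset$, which leaves no faces.

\begin{lemma}\label{order}
There is a finite sequence of $m$-moves after which every face $F$ has $|a|_F<m$ for some $a\in A$.
\end{lemma}

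\begin{proof}
Assume that $A$ is nonempty. In characteristic zero, a nonzero marked ideal $(I,m)$ on a smooth variety has an order reduction, functorial for smooth morphisms \cite[Theorem 3.69]{Kol}. This is a sequence of blow-ups of smooth centers of order at least $m$, each followed by division by the $m$-th power of the exceptional ideal, after which the order is everywhere less than $m$. Apply it to the monomial ideal of $A$ on $\mathbb C^N$. By functoriality the centers are torus-invariant, so their components are orbit closures. Blowing them up one at a time gives the moves. See also \cite[Section 8]{BM}.
\end{proof}

If we follow a sequence of moves by blowing up the successive $\Delta_C$, then $S(p)$ is always a face.

\begin{corollary}\label{generize}
If $(\cI,\cJ)$ is nondegenerate at $p$, then it is nondegenerate on $\Spec\cO_{X,p}$.
\end{corollary}

\begin{proof}
By Lemma \ref{order} with $m=1$, blow-ups of strata transform $\cJ$ into the unit ideal. By Lemma \ref{toric}, the transform of $\cI$ is transversal to $\Delta$ over $p$. By properness every point specializes to a point over $p$, and transversality passes to generizations. Now apply Lemma \ref{toric} in the other direction.
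\end{proof}

\subsection{The singular locus}

\subsubsection{Linear generators}\label{linear}
Let $(\cI,\cJ)$ be nondegenerate of codimension $d$. Let $\Sigma$ be the set of points of $V(\cI)$ at which $f_1,\dots,f_d$ are not parameters. Then $\Sigma\subset V(\cJ)$. For $p\in V(\cJ)$ put
\[
K(p)=\{i\in S(p)\mid x_i\in\cJ_p\}.
\]
For a set of indices $K$, write $y_k=x_k$ for $k\in K$ and $z_i=x_i$ for $i\notin K$. Let $A_K$ consist of the $a\in A$ with $|a|_K=0$, and let $\cJ''$ be the ideal they generate. If $K=K(p)$, then at $p$ we have
\begin{equation}\label{split}
\cJ=(y)+\cJ'',\qquad\cJ''\subset(z)^2,\qquad f_j=\sum_{k\in K}g_{jk}y_k+f''_j\quad\text{with } f''_j\in\cJ''.
\end{equation}
Thus $p\in\Sigma$ if and only if the matrix $g(p)$ has rank less than $d$.

\begin{lemma}\label{coeff}
Let $p\in\Sigma$ and $K=K(p)$, and let $\lambda\in\kappa(p)^d$ be a nonzero vector with $\lambda g(p)=0$. Then the elements $h_k=\sum_jL_jg_{jk}$, $k\in K$, together with the $y_k$ and $z_i$, are parameters of $R[L_1,\dots,L_d]$ at $(p,\lambda)$. In particular, if $d=1$, then the $g_k$, $y_k$ and $z_i$ are parameters of $R$.
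\end{lemma}

\begin{proof}
Otherwise there is a nonzero $\eta\in\kappa(p)^K$ such that $\sum\eta_kh_k$ lies in the square of the maximal ideal of $(p,\lambda)$ in $\bar R[L]$. Lift $\lambda$ and $\eta$ to $\bar R$, lifting zero entries to zero. Expanding in $L-\lambda$ gives $g(p)\eta=0$ and $\lambda\bar g\eta\in\bar\m^2$.

Let $K'$ be the support of $\eta$. Give weight $1$ to the $y_k$, $k\in K'$, and weight $2$ to the other coordinates. Then $\inn_w(f_j)=\sum_{k\in K'}\bar g_{jk}Y_k$. These forms vanish at a point $q$ of the torus with $Y_k=\eta_k$ for $k\in K'$. Moreover,
\[
\sum_j\lambda_j\inn_w(f_j)=\lambda\bar g\eta+\sum_{k\in K'}(\lambda\bar g)_k(Y_k-\eta_k)\in\m_q^2.
\]
This contradicts nondegeneracy.
\end{proof}

\subsubsection{Admissible centers}
A pair $(K,C)$ of disjoint sets of indices, with $K\neq\emptyset$, is \emph{admissible} if $|a|_C\geq2$ for all $a\in A_K$, and $|K(p)|\geq|K|$ for all $p\in\Sigma$. The first condition gives $\cJ\subset(y)+(z_C)^2$. Hence $K(p)\subset K$ on $\Delta_{K\cup C}$, and the second condition gives
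\begin{equation}\label{constant}
K(p)=K\quad\text{for all }p\in\Sigma\cap\Delta_{K\cup C}.
\end{equation}

\begin{lemma}\label{hull}
Let $(K,C)$ be admissible. If a component of $\Delta_{K\cup C}$ meets $\Sigma$, then it contains a point $p'\in\Sigma$ with $S(p')=K\cup C$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{coeff} at a point $p\in\Sigma$ of this component. The ideal $(y,z_C,h)$ is a prime of the local ring at $(p,\lambda)$. It contains no other $z_i$, and it does not contain all the $L_j$. At its image $p'\in X$ the matrix $g$ therefore has rank less than $d$. Since $f''_j\in(z_C)^2$, we get $p'\in\Sigma$.
\end{proof}

The following lemma is the key to the hypersurface case.

\begin{lemma}\label{key}
Let $d=1$ and let $(K,C)$ be admissible. Then $V=\Sigma\cap\Delta_{K\cup C}$ is closed, and it is locally defined by the parameters $y$, $g$, $z_C$. On the blow-up of $V$, let $\cJ'$ be the monomial ideal in which $a\in A$ acquires the new exponent
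\[
|a|_C-2\quad\text{if }a\in A_K,\qquad |a|_{K\cup C}-1\quad\text{if }a\notin A_K.
\]
Then $(s^{-2}\cI,\cJ')$ is nondegenerate. If $p'$ is a singular point of $V(s^{-2}\cI)$ over $V$, then $K(p')\supset K$ and $C\not\subset S(p')$.
\end{lemma}

\begin{proof}
The set $V$ is the zero locus of the class of $f$ in the conormal bundle of $\Delta_{K\cup C}$. So it is closed. The local description follows from \eqref{split}, \eqref{constant} and Lemma \ref{coeff}.

Fix $p\in V$ and write $f''=\sum_{a\in A_K}c_az^a$. Pass to the cobordant blow-up $y=sy'$, $g=sg'$, $z_C=sz'_C$, and put $z'_i=z_i$ for $i\notin C$. Over $p$ we have
\begin{equation}\label{transform}
\cJ'=(y')+s^{-2}\cJ'',\qquad f'=s^{-2}f=\sum_{k\in K}y'_kg'_k+\sum_{a\in A_K}c_as^{|a|_C-2}z'^a\in\cJ'.
\end{equation}
Let $b$ be a point over $p$, and let $w'$ be weights at $b$, extended by zero to the nonvanishing $y'_k$ and $z'_i$. The ring of Definition \ref{nondeg} at $b$ is a localization of
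\[
(\bar R/(\bar g))[g',Y'^{\pm1},Z'^{\pm1},S^{\pm1}].
\]
The form $\inn_{w'}(f')$ consists of $\sum_{k\in K'}Y'_kg'_k$, for some $K'\subset K$, and of terms which do not involve $g'$. If $K'\neq\emptyset$, then its derivative with respect to some $g'_k$ is a unit. So it is a parameter at each of its zeros.

Suppose that $K'=\emptyset$. Define positive weights $w$ on the $z_i$ as in Lemma \ref{toric}, and let $\Phi\in\bar R[Z]$ be the class of $f''$ in weight $e=w(\cJ'')>0$. Then $\inn_{w'}(f')$ is $S^{-2}\Phi$ modulo $(\bar g)$. If it is not a parameter at one of its zeros, then there is a point $q\in\Spec\bar R[Z^{\pm1}]$ over $\bar\m$ such that
\[
\Phi+\sum_{k\in K}\eta_k\bar g_k\in\m_q^2\qquad\text{for some }\eta_k\in\kappa(q).
\]
Give $y_k$ weight $e$ if $\eta_k\neq0$, and weight $e+1$ otherwise. Then
\[
\inn_w(f)=\Phi+\sum_{\eta_k\neq0}\bar g_kY_k.
\]
Take a point of the torus over $q$ with $Y_k=\eta_k$ whenever $\eta_k\neq0$. There $\inn_w(f)$ lies in the square of the maximal ideal, contrary to nondegeneracy at $p$. So the new pair is nondegenerate.

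Finally, let $b$ be a singular point of $V(f')$. Then $b\in V(\cJ')$, so all the $y'_k$ vanish at $b$, and they are linear generators by \eqref{transform}. The second sum in \eqref{transform} lies in the ideal of the other components of $\Delta$ through $b$. Hence all the $g'_k$ vanish at $b$. So some $z'_i$ with $i\in C$ does not.
\end{proof}

\subsection{Resolution by regular centers}

\begin{theorem}\label{strong}
Let $X$ be a regular noetherian scheme with an SNC divisor $\Delta$, and let $\cJ$ be a monomial ideal with $\codim V(\cJ)>d$. Let $Y\subset X$ be a closed subscheme such that $(\cI_Y,\cJ)$ is nondegenerate of codimension $d$. Put $Z=\Sing(Y)$ if $d=1$. If $d>1$, let $Z$ be the smallest union of strata containing $\Sing(Y)$.

Then there is a finite sequence of blow-ups $X_r\to\dots\to X_0=X$ such that:
\begin{enumerate}
\item each center is regular, has normal crossings with the exceptional divisor, and lies over $Z$;
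\item the strict transform of $Y$ on $X_r$ is regular and transversal to the SNC exceptional divisor;
\item if $d=1$, then for some $r_0\leq r$ the strict transform on $X_{r_0}$ is regular, and each of the first $r_0$ centers is contained in the singular locus of the corresponding strict transform.
\end{enumerate}
\end{theorem}

\begin{proof}
We carry along a nondegenerate pair $(\cI,\cJ)$, starting with $\cI=\cI_Y$. It changes only over the centers, and the number of vectors in $A$ stays the same. The total exceptional divisor $E$ is part of $\Delta$. Since $\codim V(\cJ)>d$, the subscheme $Y$ has pure codimension $d$, and initially $\Sigma=\Sing(Y)$.

At every step the new set $\Sigma$ will map into the old one. This is clear for a center contained in $\Sigma$. The other centers will be unions of strata in $V(\cJ)$, with $\cI$ divided by $s$. At a point of such a center outside $\Sigma$, the $f_j$ are parameters in the ideal of the center. So the $f_j/s$ are parameters wherever they all vanish.

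\smallskip
\emph{Step 1. We arrange that $\ord_p\cJ\leq1$ everywhere.}
Suppose that the maximal order is $m\geq2$. Take the $m$-moves of Lemma \ref{order}, blow up the successive $\Delta_C$, and transform the pair as in Lemma \ref{toric}. The centers lie in $\Sigma$. At a point $p$ of a center, a vector with $|a|_{S(p)}=m$ has $|a|_C=m$, so its new exponent is zero. Thus the order never exceeds $m$, and $V(\cJ)$ acquires no divisorial component. At the end the order is less than $m$, and we repeat.

\smallskip
\emph{Step 2. We arrange that $\Sigma=\emptyset$.}
Among the sets $K(p)$, $p\in\Sigma$, choose a set $K$ of least cardinality. It is nonempty by Step 1. Take the $2$-moves of Lemma \ref{order} for the family $A_K$, on the indices outside $K$. We realize these moves one after another, keeping the following true:
\begin{enumerate}
\item[(a)] $|K(p)|\geq|K|$ on $\Sigma$, and no new set $K(p)$ of cardinality $|K|$ appears;
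\item[(b)] if $p\in\Sigma$ and $K(p)=K$, then $S(p)\smallsetminus K$ is a face of the current complex.
\end{enumerate}
Let $C$ be the face chosen by the next move. By (a), the pair $(K,C)$ is admissible.

If $d=1$, blow up $\Sigma\cap\Delta_{K\cup C}$ and transform the pair as in Lemma \ref{key}. The exceptional divisor receives the index $*$.

If $d>1$, blow up the components of $\Delta_{K\cup C}$ which meet $\Sigma$, with exceptional divisor $V(s_1)$. Then blow up $\Delta_K\cap V(s_1)$, with exceptional divisor $V(s_2)$. Both times apply Lemma \ref{toric} with $m=1$, which is allowed since $|a|_C\geq2$ on $A_K$. A vector $a\in A_K$ acquires the exponent $|a|_C-2$ on $V(s_2)$, and this divisor receives the index $*$. By \eqref{constant}, over a point of $\Sigma$ in the first center the new ideal $\cJ$ contains the strict transforms of all the $y_k$. So these vanish at any new point $p'\in\Sigma$ over that center. It follows that $p'$ is not on the strict transform of $V(s_1)$, that $C\not\subset S(p')$, and that $K(p')\supset K$.

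These two centers lie over $Z$. Indeed, by Lemma \ref{hull}, each component of the first one is the smallest stratum through a point of $\Sigma$. For $d>1$ we blow up only strata, so this component maps into the smallest stratum through a point of $\Sing(Y)$.

In both cases $A_K$ changes as the move prescribes. A new point $p'\in\Sigma$ over the center has $K(p')\supset K$, and it lies over a point $p\in\Sigma$ with $K(p)=K$. We have $S(p')\smallsetminus K=F\cup\{*\}$, where $F\not\supset C$ and $F\cup C\subset S(p)\smallsetminus K$. A point $p\in\Sigma$ off the center is unchanged, and if $K(p)=K$ then $C\not\subset S(p)$. Hence (a) and (b) persist.

After the last move no point of $\Sigma$ has $K(p)=K$. For by (b) such a point would have $|a|_{S(p)}<2$ for some $a\in A_K$, contrary to \eqref{split}. We treat the finitely many remaining sets of the same cardinality in turn, and the least cardinality then increases. Since $|K(p)|$ is at most the number of vectors in $A$, the process ends with $\Sigma=\emptyset$.

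If $d=1$, every center so far has been contained in $\Sigma$, and $V(\cJ)$ has had no divisorial component. By nondegeneracy, $V(\cI)$ contains no component of $E$. So it is the strict transform of $Y$ at each stage. This proves (3).

\smallskip
\emph{Step 3. We make $V(\cI)$ transversal to $E$.}
Let $U$ be the complement of those irreducible components of $V(\cJ)$ which are not contained in $E$. Suppose that $V(\cI)$ is not transversal to $E$ at $p$. Then $p\in V(\cJ)$. By \eqref{split} and Step 2, the linear parts of the $f_j$ are independent combinations of the $y_k$, $k\in K(p)$. So one of these $y_k$ defines a component of $E$. Hence $V(\cJ)\subset E$ near $p$, that is, $p\in U$.

Take the $1$-moves of Lemma \ref{order} for $A$. For each of them, blow up the components of $\Delta_C$ which meet the preimage of $U$, and apply Lemma \ref{toric} with $m=1$. These components lie in $V(\cJ)\cap E$. At the end $\cJ$ is the unit ideal over $U$, so $V(\cI)$ is transversal to $E$ there.

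Over the complement of $U$ transversality holds from the start, and it is preserved. Indeed, at a transversal point of a center the $f_j$ lie in $(x_C)$, and their linear parts are independent modulo the equations of $E$. So they can replace $d$ non-exceptional coordinates among the $x_i$, $i\in C$. Then $V(\cI)$, $E$ and the center are all defined by members of one regular system of parameters.

The final $V(\cI)$ is regular and has no component in $E$. Off $E$ it agrees with $Y$. So it is the strict transform of $Y$.
\end{proof}

\subsection{Examples of resolution}

\begin{corollary}\label{germ}
Let $x_1,\dots,x_n$ be parameters of a regular local ring $R$ with residue field $\kappa$. Let $f=\sum_{a\in A}u_ax^a$, where the $u_a$ are units and the monomials have no common factor. Suppose that for every compact face $\phi$ of the Newton polyhedron of $A$, the polynomial $\sum_{a\in\phi}\bar u_aX^a\in\kappa[X]$ defines a regular subscheme of the torus. Then $V(f)\subset\Spec R$ has an embedded resolution by regular centers lying over its singular locus.

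The assumption holds whenever the differences $a-a_0$, for a fixed $a_0\in A$ and $a\neq a_0$, are linearly independent in $\kappa^n$.
\end{corollary}

\begin{proof}
The pair formed by $f$ and the ideal of its monomials is nondegenerate at the closed point. Apply Corollary \ref{generize} and Theorem \ref{strong}. Under the last condition, a face polynomial and its derivatives $X_i\partial/\partial X_i$ have no common zero in the torus.
\end{proof}

The last condition includes the exponents of \cite[Theorem 4.6.5]{W23}. Here one of the $x_i$ may be a prime number.

\begin{example}
Let $f=y(x^2-p^3)+z^2$ in $R=\ZZ[x,y,z]_{(p,x,y,z)}$. Corollary \ref{germ} applies for every prime $p$. The singular locus of $V(f)$ is the union of $V(p,x,z)$ and the cuspidal curve $V(y,z,x^2-p^3)$. The irreducible components of a monomial center are regular. So no locally monomial center is supported exactly on the singular locus.
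\end{example}

\subsubsection{Equimultiple centers}
Hironaka's theorem in characteristic zero also provides centers along whose components the multiplicity is constant. For nondegenerate hypersurfaces this refinement already contains the general problem.

\begin{proposition}\label{equimultiple}
Let $W=V(h_1,\dots,h_e)$, with $e\geq 1$, be an integral closed subscheme of a regular affine scheme $X_0$. There is a nondegenerate hypersurface $Y\subset X_0\times\AA^4$ with the following property. If $Y$ is resolved by blowing up regular equimultiple centers, then $W$ admits a projective birational morphism from a regular scheme.
\end{proposition}

\begin{proof}
Use coordinates $x,y,u,v$ on $\AA^4$. Take $\Delta=V(xy)$, $\cJ=(x,y)^{e+1}$ and
\[
f=ux^{e+1}+\sum_{i=1}^eh_ix^{e+1-i}y^i+vy^{e+1}.
\]
Every initial form is linear in $u$ or in $v$ with a unit coefficient. So the pair is nondegenerate. The multiplicity of $Y=V(f)$ is $e+2$ along $W\times0$ and smaller elsewhere.

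Consider the first center which contains the generic point $\eta$ of $W\times0$. The preceding blow-ups are isomorphisms near $\eta$. The component of this center through $\eta$ has multiplicity $e+2$ at its generic point, which must therefore be $\eta$. This component is regular, and it is projective and birational over $W$.
\end{proof}

\end{document}
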